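# On the Fundamental Limits of Coded Data Shuffling over Many Iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a master node that reshuffles $N$ files among $K$ worker nodes over a shared link at every iteration of a learning algorithm. Each worker node can store $s$ times its share of the data. Existing coded shuffling schemes treat one shuffle at a time and send about $N/s$ files per iteration. In practice, the permutations are generated from a seed and can be computed in advance. We study the resulting multi-iteration problem, with no restriction on how storage or transmissions are coded.

For random reshuffling of a large data-set, we determine the minimum storage for every $K$ and every load, up to half a batch and a factor $1-K^{-1/2}$. The optimal load is asymptotically $N/(4s)$ when $1\ll s\ll K$, and we find its limit when $s/K$ is fixed. The scheme uses only XORs, and the converse holds for nonlinear codes. Coded storage is essential: with uncoded storage, the optimal load is asymptotically $(\sqrt2-1)N/s$. Finally, for the worst sequence of permutations and integer $2s$, the optimal load is $N/(2s-1)$ to within one batch.

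## I. Introduction

Distributed training makes many passes over a data-set, and the data are usually repartitioned at random among the worker nodes before each pass. This helps convergence, but it moves almost the whole data-set across the network every time. Coded data shuffling reduces this cost by using spare storage at the worker nodes, so that one broadcast symbol serves several of them.

Elmahdy and Mohajer [1] found the optimal worst-case load of a single shuffle under uncoded storage. If each worker node stores $s$ batches of $N/K$ files, for an integer $s$, this load is $\frac NK\cdot\frac{K-s}{s}$. They closed by asking how far the overall load can be reduced when consecutive shuffles are designed jointly. We answer this question when the upcoming permutations are available to the system, as they are whenever a shared seed generates them.

### A. Related Works

*1) Coded data shuffling.* The problem was introduced by Lee et al. [2]. Attia and Tandon [3] gave an information-theoretic formulation and near-matching bounds under uncoded storage, and [1] closed the gap. Wan et al. [4] studied the version without a master node. In all these works, the caches are updated without knowledge of later shuffles, and the load is about $N/s$ for $1\ll s\ll K$. Song et al. [5] reduce the load by giving up fully random shuffles. We keep independent uniform shuffles.

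*2) Coded caching.* The schemes above build on the multicast XORs of Maddah-Ali and Niesen [6], and so does ours. The exact results for coded caching in [7], [8] assume uncoded placement. For arbitrary placement, the trade-off was characterized within a factor of about two in [9]. Online coded caching [10] updates caches over time, again without knowing future requests.

*3) Caching with known future requests.* Offline paging goes back to Belady [11]. Dryden et al. [12] observed that the seed reveals the entire access sequence of a training job, and used this for uncoded prefetching. Broadcasting a database cyclically, as a *carousel*, is also classical [13]. We use a carousel as the backbone of our scheme. We are not aware of earlier work on the storage-load trade-off of coded shuffling with known future permutations.

### B. Main Contributions

- We propose a scheme that XORs additional files onto a carousel. Each symbol serves both the recent owners and the upcoming owners of the carousel file. The worker nodes store XORs of files instead of the files themselves.
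- We prove a converse for arbitrary codes. For every $K$, it matches the scheme up to half a batch of storage and a factor $1-K^{-1/2}$.
- We find the asymptotically optimal load under uncoded storage. It is larger by the factor $4(\sqrt2-1)\approx1.66$.
- We find the worst-case load over all sequences of permutations to within one batch, again for arbitrary codes.

The table lists the optimal loads to first order for $1\ll s\ll K$.

| Future shuffles | Shuffles | Storage | Load per iteration |
|---|---|---|---|
| unknown | worst case | uncoded | $N/s$, by [1] |
| known | worst case | arbitrary | $N/(2s)$ |
| known | random | uncoded | $(\sqrt2-1)N/s$ |
| known | random | arbitrary | $N/(4s)$ |

### C. Paper Outline

Section II states the problem and the results. Section III presents the scheme, and Section IV proves the converse. Sections V and VI treat uncoded storage and worst-case shuffling. Section VII concludes the paper.

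## II. Problem Formulation and Main Results

### A. Formulation of the Multi-Iteration Shuffling Problem

Let $[K]=\{1,\dots,K\}$, where $K\ge2$ divides $N$. The files $F^1,\dots,F^N$ are independent and uniform on $\{0,1\}^B$. Sizes and entropies are measured in units of $B$ bits.

A *schedule* is a sequence of maps $o_0,\dots,o_T:[N]\to[K]$, each taking every value $N/K$ times. Worker $o_t(j)$ is the *owner* of file $j$ at iteration $t$. The files that a worker owns form its *batch*. Under *random reshuffling*, the maps $o_t$ are independent and uniform.

A code for a schedule consists of caches $Z_k(t)$, each of size at most $S$, and messages $X_1,\dots,X_T$, where $X_t$ has size $R_t$. It must satisfy three conditions:

1. The initial caches and the messages are functions of the files.
2. In *round* $t\ge1$, worker $k$ computes $Z_k(t)$ from $Z_k(t-1)$ and $X_t$.
3. The cache $Z_k(t)$ determines the batch of worker $k$ at iteration $t$.

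All these functions are arbitrary and may depend on the schedule. The storage is *uncoded* if every $Z_k(t)$ is a fixed subset of the bits of the files. The normalized storage and load are
$$s=\frac{S}{N/K},\qquad r=\frac1{NT}\sum_{t=1}^TR_t .$$
The quantity $s$ is denoted by $\widehat S$ in [1].

A pair $(s,r)$ is *achievable* if the following holds for every $\epsilon>0$ and all large $T$. With probability tending to one as $N\to\infty$, a random schedule has a code, for some $B$, with storage at most $s+\epsilon$ and load at most $r+\epsilon$.

The achievable region is closed. It is also convex, by the usual memory-sharing argument. We write $r_K^\star(s)$ for the least achievable load and $s_K^\star(r)$ for the least achievable storage. The least load under uncoded storage is $r_K^{\rm unc}(s)$.

For worst-case shuffling, fix any $N$. Take the infimum of $r$ over codes with storage at most $s$, and then the maximum over schedules. We denote the upper limit of this quantity as $T\to\infty$ by $r_K^{\rm wc}(s)$.

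### B. Owner Words

The successive owners of a file form its *owner word*. Put
$$p=1-\frac1K,\qquad D_n=K(1-p^n)=\sum_{i=0}^{n-1}p^i .$$
Thus $D_n$ is the expected number of distinct letters in a uniform word of length $n$ over $[K]$.

**Lemma 1.** *Fix $K$, $T$ and an integer $\beta\ge1$. Under random reshuffling, with probability tending to one as $N\to\infty$, each pair (owner word, index modulo $\beta$) is taken by a fraction $K^{-T-1}/\beta+o(1)$ of the files.*

*Proof.* Each owner word is uniform, and the words of two distinct files are asymptotically independent. The claim follows from Chebyshev's inequality. ∎

All counts of files for random schedules below rely on this lemma.

### C. Main Results

**Theorem 1.** *For all integers $\tau\ge1$ and $\ell\in\{\tau,\tau+1\}$, the pair*
$$r=\frac1{\ell+D_\tau p^{-\tau}},\qquad s=D_{\tau+1}(1-\tau r)+(\tau-1)r \tag{1}$$
*is achievable, using only XORs of whole files.*

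**Theorem 2.** *Every achievable pair satisfies, for every integer $\tau\ge0$,*
$$s\ \ge\ D_{\tau+1}\Big(1-\tau r-\frac1{2\sqrt K}\Big). \tag{2}$$

Together, the two theorems characterize the trade-off. Define
$$\sigma_K(r)=\max_{\tau=0,1,2,\dots}\ K\Big(1-\big(1-\tfrac1K\big)^{\tau+1}\Big)(1-\tau r).$$

**Corollary 1.** *For every $K\ge2$ and $r>0$,*
$$\big(1-K^{-1/2}\big)\,\sigma_K(r)\ \le\ s_K^\star(r)\ \le\ \sigma_K(r)+\tfrac12 .$$

**Corollary 2.** *Let $K\to\infty$.*

*(a) If $1\le s\le 4/3$, then $r_K^\star(s)\to1-s/2$. If $s>1$ is fixed and $2s$ is an integer, then*
$$\frac1{4s-2}-o(1)\le r_K^\star(s)\le\frac1{4s-4}.$$

*(b) If $s\to\infty$ and $s/K\to0$, then $r_K^\star(s)\sim1/(4s)$.*

*(c) If $s/K\to\mu\in(0,1)$, then*
$$K\,r_K^\star(s)\ \to\ \max_{u>0}\ \frac1u\Big(1-\frac{\mu}{1-e^{-u}}\Big).$$

The corresponding limit for the load of [1] is $(1-\mu)/\mu$. When each worker stores half of the data-set, the load thus falls from one batch per iteration to about $0.24$ batches.

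The next theorem shows that these gains require coding in the caches.

**Theorem 3.** *Let $K\to\infty$ and $1\le s=o(K)$. Then*
$$r_K^{\rm unc}(s)\ge(1-o(1))\frac{\sqrt2-1}{s}.$$
*If also $s\to\infty$, then $r_K^{\rm unc}(s)\sim(\sqrt2-1)/s$.*

Our last theorem shows that the gains also depend on the shuffles being random.

**Theorem 4.** *For all $N$ and $K$, and every $s\ge1$ such that $2s$ is an integer,*
$$\frac1{2s-1}-\frac1K\ \le\ r_K^{\rm wc}(s)\ \le\ \frac1{2s-1}.$$

### D. Illustrative Examples

In both examples $K$ is large, so we ignore files whose nearby owners coincide. A word is written as (past owners; present owner; future owners).

**Example 1** ($\tau=1$, $\ell=2$). Divide the files into three classes, which take turns on the carousel. Suppose that a carousel file $A$ has word $(1;2;3)$. Pair it with a file $A'$ that has word $(2;1;3)$ and belongs to the class whose turn comes next. The master node sends $A\oplus A'$.

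Worker 1 holds $A$ and decodes $A'$. Worker 2 holds $A'$ and decodes $A$. Worker 3 knows neither file, and stores $A\oplus A'$ for one iteration. In the next round $A'$ is on the carousel, so worker 3 decodes it as its present owner. It then obtains $A$ from the stored symbol.

Each symbol makes three deliveries, so $r=1/3$. Each symbol is stored once, so $s=4/3$. This point is optimal as $K\to\infty$, by Corollary 2(a). The load of [1] at the same storage is $5/6$. ♦

**Example 2** ($\tau=2$, $\ell=3$). The master node XORs three files with words
$$(1,2;3;4,5),\qquad(3,2;1;4,5),\qquad(1,3;2;4,5).$$
Each of workers 1, 2 and 3 has recently owned the two files that it does not want now, and needs only their XOR. Workers 4 and 5 store the transmitted symbol until they own all three files.

The five workers use one extra storage unit for $1,0,1,1,2$ iterations, respectively. Hence $(s,r)=(2,1/5)$. The load of [1] at this storage is $1/2$, and by Theorem 3 no scheme with uncoded storage gets below $0.207$. ♦

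## III. Coded Shuffling Scheme: Proof of Theorem 1

Fix $\tau$ and $\ell$. Write the rational number $r$ in (1) as $\alpha/\beta$, and note that $\ell r<1$.

### A. File Labeling

For every integer $t$, the *leads* of round $t$ are the files whose indices are congruent modulo $\beta$ to one of $t\alpha,\dots,t\alpha+\alpha-1$. The *age* of a file in round $t$ is the least $i\ge0$ for which it is a lead of round $t-i$. Each of the ages $0,\dots,\ell-1$ is taken by a fraction $r$ of the files.

A file is a *hit* in round $t$ if its present owner also owned it at one of the iterations $t-\tau,\dots,t-1$. Otherwise it is a *miss*. A miss of age at least $\ell$ is a *rider*.

In round $t$ we describe a file by its word
$$x=(x_{-\tau},\dots,x_{-1};\,x_0;\,x_1,\dots,x_{\ell-1}),$$
where $x_i$ is its owner at iteration $t+i$.

### B. Encoding

We first define a random *pattern*. Draw $x$ uniformly, and let $V=\{x_{-\tau},\dots,x_{-1}\}$. For each $k\in V$, obtain a word $y^k$ from $x$ as follows.

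1. Replace every occurrence of $k$ at a negative position by an independent uniform letter of $[K]\setminus\{k\}$. As the one exception, if $x_0\ne k$, replace the last such occurrence by $x_0$.
2. Put $k$ at position $0$.

Thus $y^k$ is the word of a miss owned by $k$. The next lemma says that attaching patterns to the leads uses up exactly the riders. It is proved in Appendix A.

**Lemma 2.** *Let $y$ be any word in which $y_0=k$ and no negative position contains $k$. Then*
$$r\,\Pr\big[k\in V,\ y^k=y\big]=(1-\ell r)K^{-\tau-\ell}.$$

Fix $\eta>0$ and a round $t$ with $\tau\le t\le T-\ell+1$. For each pattern of probability $q$, form $\lfloor(1-\eta)rNq\rfloor$ *groups*. A group consists of one lead with word $x$ and, for each $k\in V$, one rider with word $y^k$. By Lemmas 1 and 2, all groups of the round can be chosen disjoint, with probability tending to one.

Each remaining lead forms a group by itself. The master node broadcasts the XOR of every group, and sends the remaining riders uncoded. The load of the round is at most $(r+\eta+o(1))N$.

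In rounds $t<\tau+\ell-1$ and $t>T-\ell+1$, the master node also broadcasts the whole data-set. This does not affect $r$ as $T\to\infty$.

### C. Cache Updating

Consider a group of round $t$ with lead word $x$, and a worker $k$. Let
$$a=\min\{i\ge1:x_{-i}=k\},\qquad b=\min\{i\ge0:x_i=k\},$$
where the minimum of the empty set is $\infty$. The construction has three properties.

- **(P1)** If $a\le\tau$, worker $k$ owns every file of the group, except its own rider, at iteration $t-a$.
- **(P2)** If $k=x_0\notin V$, worker $k$ owns each rider of the group at some iteration in $[t-\tau,t-1]$.
- **(P3)** If $1\le b<\ell$, worker $k$ owns every file of the group at iteration $t+b$.

Besides its batch, a worker stores the following. A *register* holds one symbol of the size of a file.

**Retained files.** If a worker owns a file at two iterations that are at most $\tau$ apart, it keeps the file in between.

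**Backward registers.** A worker $k\in V\cup\{x_0\}$ wants its rider if $k\in V$, and wants the lead otherwise. It prepares the XOR of the other files of the group, adding each file to a register as that file leaves its batch. This is possible by (P1) and (P2). There are three cases.

- If $b=0$, the register is reserved during the $\tau-1$ iterations $t-\tau+1,\dots,t-1$.
- If $b\ge1$ and $a+b>\tau$, it is used during the $a-1$ iterations $t-a+1,\dots,t-1$.
- If $b\ge1$ and $a+b\le\tau$, no register is used. By (P1) and (P3), the files concerned are retained anyway.

**Forward registers.** If $1\le b<\ell$ and $a+b>\tau$, worker $k$ stores the broadcast XOR of the group during the $b$ iterations $t,\dots,t+b-1$.

Provided that each batch is decoded, $Z_k(t)$ is a function of $Z_k(t-1)$ and $X_t$. The initial caches contain only the first batches.

### D. Decoding

Consider a round $t$ in which the whole data-set is not broadcast. Worker $k$ already holds the hits in its batch. It recovers the misses in the following order.

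1. **Riders.** Each is either sent uncoded, or obtained from the XOR of its group by subtracting the prepared XOR.
2. **Misses of age 0.** Such a file is a lead with $k=x_0\notin V$. It is obtained in the same way.
3. **Misses of age $i=1,\dots,\ell-1$, in increasing order of $i$.** Such a file led a group in round $t-i$. For that group, $b=i$ and $a+b>\tau$, because the file is now a miss and $i\le\tau$. So worker $k$ has the XOR of the group in a forward register.

   By (P3), all other files of the group are in its present batch. They had age at least $\ell$ in round $t-i$, so their present age is either less than $i$ or at least $\ell$. Each is therefore a hit, a rider, or a miss of smaller age, and is already known. Subtracting them gives the desired file.

### E. Storage Analysis

We count the average number of storage units per file, summed over all workers. By symmetry and Lemma 1, each worker carries a $1/K$ share of this total at each iteration, up to $o(N)$ files. The total is therefore the normalized storage.

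Let $G$ be the gap between consecutive occurrences of a letter in a uniform word, so that $\Pr[G=g]=p^{g-1}/K$. Batches and retained files contribute
$$1+\mathbb E\big[(G-1)\mathbf 1\{G\le\tau\}\big]=\mathbb E\min\{G,\tau+1\}-\tau p^\tau=D_{\tau+1}-\tau p^\tau. \tag{3}$$

For a group with lead word $x$, the registers of worker $k$ are used for a total of at most
$$c_k=\begin{cases}\tau-1,&b=0,\\ 0,&b\ge1,\ a+b\le\tau,\\ (a-1)\mathbf 1\{a\le\tau\}+b\,\mathbf 1\{b<\ell\},&b\ge1,\ a+b>\tau\end{cases}$$
iterations. There are $rN+o(N)$ groups per round, so the registers contribute at most $r\,\mathbb E\sum_kc_k$. The following lemma is proved in Appendix B.

**Lemma 3.** *For a uniform word $x$,*
$$\mathbb E\sum_kc_k=\tau(D_\tau+\ell p^\tau)-\tau D_{\tau+1}+\tau-1 .$$

By (1), $r(D_\tau+\ell p^\tau)=p^\tau$. Adding (3) to the register cost gives $D_{\tau+1}(1-\tau r)+(\tau-1)r$. Letting $\eta\to0$ completes the proof of Theorem 1. ∎

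**Remark 1.** The worker nodes need to know only the next $2\tau$ shuffles. The data-set, however, must be large compared with $K^{\tau+\ell}$, so that all words occur with nearly equal frequency.

**Remark 2 (No master node).** Take $\ell=\tau$, and omit from each pattern the rider of worker $x_{-1}$. That worker owns the entire group at iteration $t-1$, so it can broadcast the XOR itself. Uncoded files are sent by their owners.

In Appendix A, the probability $1-p^\tau$ becomes $p-p^\tau$. Hence Lemma 2 holds with $1/r=\tau+(D_\tau-1)p^{-\tau}\ge2\tau-1$. The calculation above then gives storage at most
$$D_{\tau+1}(1-\tau r)+(2\tau-1)r\le\sigma_K(r)+1.$$
Theorem 2 still applies, since a master node can simulate the workers. So parts (b) and (c) of Corollary 2 also hold in the decentralized network of [4], when the schedule is known.

## IV. Converse Proof

### A. Proof of Theorem 2

The argument is a weighted form of Shearer's entropy inequality [14], applied to a window of $\tau+1$ iterations.

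Fix $t\le T-\tau$, and let $Y=(X_{t+1},\dots,X_{t+\tau})$. Let $A_k$ be the set of files that worker $k$ owns at some iteration in $[t,t+\tau]$. These files are determined by $Z_k(t)$ and $Y$. Put
$$e_j=H(F^j\mid Y,F^1,\dots,F^{j-1})\in[0,1].$$
Since conditioning reduces entropy,
$$S\ge H\big((F^j)_{j\in A_k}\mid Y\big)\ge\sum_{j\in A_k}e_j .$$

Let $m_j$ be the number of distinct owners of file $j$ in the window, and write $D=D_{\tau+1}$. Summing over $k$ gives
$$KS\ \ge\ \sum_jm_je_j\ \ge\ D\sum_je_j-\sum_j(D-m_j)^+ .$$
Moreover, $\sum_je_j\ge N-\sum_{i=1}^\tau R_{t+i}$. Divide by $N$, average over $t$, and let $N$ and then $T$ tend to infinity. By Lemma 1,
$$s\ge D(1-\tau r)-\mathbb E(D-m)^+, \tag{4}$$
where $m$ is the number of distinct letters in a uniform word of length $\tau+1$.

It remains to bound the last term. The Efron–Stein inequality [15] states that
$$\operatorname{Var}m\le\frac12\sum_i\mathbb E(m-m^{(i)})^2,$$
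where $m^{(i)}$ is the value of $m$ after letter $i$ is resampled. Let $\theta$ be the fraction of $[K]$ covered by the other $\tau$ letters. Given those letters, resampling changes $m$ by one with probability $2\theta(1-\theta)$, and otherwise leaves it unchanged. Since $\mathbb E\theta=1-p^\tau$, concavity gives
$$\operatorname{Var}m\le(\tau+1)p^\tau(1-p^\tau)\le D^2/K .$$
The last step uses $(\tau+1)p^\tau\le D$ and $1-p^\tau\le D/K$.

As $\mathbb Em=D$, we have $\mathbb E(D-m)^+=\frac12\mathbb E|m-D|\le D/(2\sqrt K)$. Substituting in (4) proves (2). ∎

### B. Proof of Corollary 1

Let $L_\tau(r)=D_{\tau+1}(1-\tau r)$. For $\tau\ge1$, let $r_\tau$ be the load in (1) with $\ell=\tau$. Then
$$\frac1{r_\tau}=\tau+\sum_{i=1}^\tau p^{-i}\ge2\tau,\qquad L_\tau(r)-L_{\tau-1}(r)=p^\tau\Big(1-\frac r{r_\tau}\Big).$$
So $r_\tau$ decreases to zero. The function $\sigma_K$ equals $L_\tau$ on $[r_{\tau+1},r_\tau]$, and equals $L_0=1$ on $[r_1,\infty)$.

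At the corner point $r_\tau$, Theorem 1 achieves storage
$$\sigma_K(r_\tau)+(\tau-1)r_\tau<\sigma_K(r_\tau)+\tfrac12.$$
Memory-sharing between adjacent corner points gives the upper bound.

For the lower bound, the maximizing $\tau$ satisfies $1-\tau r\ge\frac12$. The right side of (2) is then at least $(1-K^{-1/2})L_\tau(r)$. ∎

### C. Proof of Corollary 2

(a) Theorem 1 with $\tau=1$ shows that $(1,\frac12)$ and $(\frac43,\frac13)$ are achievable for every $K$. Theorem 2 with $\tau=1$ gives $s\ge2(1-r)-o(1)$. This proves the first claim.

For the second claim, take $\tau=2s-1$ in (2) to get the lower bound. For the upper bound, $D_n\le n$ implies $\sigma_K(\frac1{2\tau})\le\frac{\tau+1}2$. Apply Corollary 1 with $\tau=2s-2$.

(b) The upper bound in (a) holds for every $K$. For the lower bound, take $\tau=\lfloor2s\rfloor$ in (2). Since $\tau=o(K)$, we have $D_{\tau+1}\sim2s$, and hence $\tau r\ge\frac12-o(1)$.

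(c) For fixed $\rho>0$,
$$\frac{\sigma_K(\rho/K)}K\to\max_{u\ge0}\,(1-e^{-u})(1-u\rho).$$
The limit is continuous in $\rho$ and decreases strictly from $1$ to $0$. It is at most $\mu$ exactly when $\rho\ge u^{-1}\big(1-\mu/(1-e^{-u})\big)$ for all $u>0$. The claim follows from Corollary 1. ∎

## V. Shuffling with Uncoded Storage: Proof of Theorem 3

### A. Achievable Scheme

Fix integers $1\le g\le P$. File $j$ is *refreshed* in every round $t\equiv j\pmod P$. In such a round it is delivered to its owners at iterations $t,\dots,t+P-1$.

Each of these owners keeps the file until it has processed it. The owners at the last $g$ of these iterations keep it until the next refresh. At iteration $t+i$, the file therefore has at most $\max\{P-i,g\}$ holders. As the refresh times are staggered, the storage is at most
$$\frac{P(P+1)+g(g-1)}{2P}.$$

Classify the files refreshed in round $t$ by their set $U$ of owners at iterations $t-g,\dots,t+P-1$. By symmetry, every worker in $U$ already holds the same fraction of the class, up to $o(N)$ files. The master node sends just enough parity symbols of a systematic MDS code for each of them to recover the class.

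A refreshed file has on average $D_g$ distinct holders, and $|U|\le P+g$. Hence the load is at most
$$\frac1P\Big(1-\frac{D_g}{P+g}\Big).$$

Take $g\sim(\sqrt2-1)P$, with $P\to\infty$ and $P=o(K)$. The two bounds become $s\sim(2-\sqrt2)P$ and $r\sim1/(\sqrt2P)$. Their product tends to $\sqrt2-1$.

### B. Converse

For each bit, let $H_t$ be the set of workers that store it at iteration $t$. Put $h_t=|H_t|$ and $n_t=|H_t\setminus H_{t-1}|$. The following lemma is the acyclic index coding bound in the form used in [7], [8].

**Lemma 4.** *$R_tB\ge\sum_{\rm bits}n_t/(h_{t-1}+n_t)$.*

*Proof.* Order the workers uniformly at random. Call a bit *new* if the first worker of $H_{t-1}\cup H_t$ is not in $H_{t-1}$. This has probability $n_t/(h_{t-1}+n_t)$.

Given $X_t$ and all bits that are not new, we can compute the caches $Z_k(t)$ in order. Indeed, every new bit of $Z_k(t-1)$ lies in the updated cache of an earlier worker. This recovers all new bits, so their number is at most $R_tB$. Now take expectations. ∎

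We bound the sum of these costs over time by a potential function. Let $\kappa=(1+\sqrt2)/4$, and define
$$\hat h=\begin{cases}h,&h\le\frac12,\\ 1-\frac1{4h},&h\ge\frac12,\end{cases}\qquad \Phi(u,h)=\int_u^\infty\big(1-\max\{z,\hat h\}\big)^+dz .$$
Note that $\hat h\le h$. For $u,h\ge0$, the function $\Phi$ takes values in $[0,\frac12]$ and is nonincreasing in both arguments. The next lemma is proved in Appendix C.

**Lemma 5.** *For $u,n\ge0$ and $h>0$,*
$$\Phi(u,h)-\Phi(u+n,h+n)\le\frac{\kappa n}{h+n}.$$

Fix a bit and a block of $M$ consecutive rounds. Let $V_t$ be the set of workers whose first ownership of the bit within the block comes after iteration $t$. Put
$$u_t=|H_t\cap V_t|,\qquad L=2s,\qquad \Phi_t=\Phi(u_t/L,h_t/L).$$
We have $|H_t\cap V_{t-1}|\le u_{t-1}+n_t$ and $h_t\le h_{t-1}+n_t$. So Lemma 5 gives
$$\Phi_{t-1}-\frac{\kappa n_t}{h_{t-1}+n_t}\le\Phi\Big(\frac{|H_t\cap V_{t-1}|}L,\frac{h_t}L\Big). \tag{5}$$

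If the owner at iteration $t$ has appeared earlier in the block, the right side of (5) equals $\Phi_t$. Otherwise $|H_t\cap V_{t-1}|=u_t+1\le h_t$, and the right side is at most $\Phi_t-\frac1L(1-\frac{h_t}L)$. Summing over the block yields
$$\kappa\sum_t\frac{n_t}{h_{t-1}+n_t}\ge\frac{\#\{\text{distinct owners in the block}\}}L-\frac1{L^2}\sum_th_t-\frac12 .$$

Now average over bits and blocks. The mean of $h_t$ over bits is at most $s$. By Lemmas 1 and 4,
$$\kappa r\ge\frac{D_M}{ML}-\frac s{L^2}-\frac1{2M}.$$
Choose $M=\lceil\sqrt{sK}\rceil$. Then $D_M\sim M$ and $s=o(M)$, so $\kappa r\ge(1-o(1))/(4s)$. Since $1/(4\kappa)=\sqrt2-1$, Theorem 3 follows. ∎

## VI. Worst-Case Shuffling: Proof of Theorem 4

Let $P=2s-1$.

### A. Achievable Scheme

A plain carousel suffices. Split each file into $P$ packets. In round $t$, broadcast packet $t\bmod P$ of every file, so that $r=1/P$.

Each worker collects each of its batches during the $P$ rounds that end when the batch is due. The initial caches supply the packets of rounds $t\le0$. At iteration $t$, a worker holds a fraction $(P-i)/P$ of the batch due at iteration $t+i$, for $0\le i<P$. The storage is $(P+1)/2=s$.

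### B. Converse

The lower bound is trivial if $P\ge K$, so assume $P<K$. Partition the files into batches $B_1,\dots,B_K$. Let worker $k$ process $B_{k+t}$ at iteration $t$, with indices taken modulo $K$.

Fix $t$, and let $Y_i=(X_{t+1},\dots,X_{t+i})$. Consider the worker that processes $B_j$ at iteration $t$. Its cache and $Y_i$ determine $B_{j+i}$. Expand the mutual information between this cache and the sequence $B_j,X_{t+1},B_{j+1},X_{t+2},\dots$ by the chain rule, and drop the terms for the messages. This gives
$$S\ge\sum_{i=0}^PH(B_{j+i}\mid Y_i,B_j,\dots,B_{j+i-1}).$$

For each $i$, the sum of the $i$th term over $j\in[K]$ is at least
$$\sum_{j=i+1}^KH(B_j\mid Y_i,B_1,\dots,B_{j-1})\ge N-\frac{iN}K-\sum_{i'=1}^iR_{t+i'} .$$
Averaging over $t$ and letting $T\to\infty$, we obtain
$$\frac{P+1}2=s\ge(P+1)\Big(1-\frac P2\Big(r+\frac1K\Big)\Big).$$
Hence $r\ge1/P-1/K$. ∎

## VII. Conclusion

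We studied coded data shuffling over many iterations with known permutations, allowing arbitrary codes. For $1\ll s\ll K$, joint design reduces the load by a factor of four under random reshuffling, and by a factor of two in the worst case. The factor of four cannot be reached with uncoded storage.

Several questions remain open. The small gaps in Corollary 1 are not closed for finite $K$ and $s$. Our scheme needs a data-set that is exponentially large in $\tau$, and we do not know whether this is necessary. Finally, our results do not determine the optimal load with coded storage when future permutations are unknown.

## Appendix A: Proof of Lemma 2

The event $k\in V$ has probability $1-p^\tau=D_\tau/K$. Condition on the nonempty set of negative positions at which $x$ contains $k$, and on whether $x_0=k$.

The other past letters of $x$ and all the replacement letters are then independent and uniform on $[K]\setminus\{k\}$. This includes $x_0$ when it is used as a replacement. The future letters are independent of these and uniform on $[K]$. Therefore
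$$\Pr[k\in V,\ y^k=y]=\frac{D_\tau}K(K-1)^{-\tau}K^{-(\ell-1)}=D_\tau p^{-\tau}K^{-\tau-\ell}.$$
By (1), $rD_\tau p^{-\tau}=1-\ell r$, which proves the lemma. ∎

## Appendix B: Proof of Lemma 3

For each worker $k$, define
$$\nu_k=\mathbf 1\{a\le\tau\}+\mathbf 1\{b<\ell,\ a+b>\tau\}.$$
Summed over $k$, the first indicator gives $|V|$. The second counts the positions $0,\dots,\ell-1$ at which the lead is a miss. Hence $\mathbb E\sum_k\nu_k=D_\tau+\ell p^\tau$.

Let $w_k$ be the number of windows $[-j,\tau-j]$, for $1\le j\le\tau$, in which $x$ contains $k$. Each window has $\tau+1$ positions, so $\mathbb E\sum_kw_k=\tau D_{\tau+1}$. Window $j$ contains $k$ exactly when $j\ge a$ or $j\le\tau-b$. There are three cases.

- If $b\ge1$ and $a+b\le\tau$, then $\nu_k=1$, $c_k=0$ and $w_k=\tau$.
- If $b\ge1$ and $a+b>\tau$, the two ranges of $j$ are disjoint. Then $w_k=(\tau+1-a)^++(\tau-b)^+$. Since $\ell\in\{\tau,\tau+1\}$, this equals $\tau\nu_k-c_k$.
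- If $b=0$, which holds for exactly one worker, then $\nu_k=1$, $c_k=\tau-1$ and $w_k=\tau$.

Consequently,
$$\sum_kc_k=\tau\sum_k\nu_k-\sum_kw_k+\tau-1.$$
Taking expectations proves the lemma. ∎

## Appendix C: Proof of Lemma 5

Put $y=h+n$, and let $Q$ denote the left side of the inequality. Its derivative in $u$ is
$$\big(1-\max\{u+n,\hat y\}\big)^+-\big(1-\max\{u,\hat h\}\big)^+\le0,$$
so we may take $u=0$. For $n\ge1$, $Q$ does not depend on $n$, while the right side increases with $n$. So we may take $0<n\le1$. Direct integration gives
$$Q=\begin{cases}n-\frac12(n^2+\hat h^2),&n\ge\hat y,\\[2pt] n(1-\hat y)+\frac12(\hat y^2-\hat h^2),&n\le\hat y.\end{cases}$$
The second expression exceeds the first by $\frac12(n-\hat y)^2$, so it always bounds $Q$ from above. We prove $Q\le\kappa n/y$ in four cases.

*Case 1: $y\le\frac12$.* Here $\hat y=y$ and $\hat h=h$, so $Q\le n\le\kappa n/y$.

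*Case 2: $h\ge\frac12$.* Since $y\le h+1\le3h$,
$$\frac{\hat y^2-\hat h^2}2=\frac n{4hy}\Big(1-\frac1{8h}-\frac1{8y}\Big)\le\frac n{4hy}\Big(1-\frac1{6h}\Big)\le\frac n{3y}.$$
Hence $Q\le(\frac14+\frac13)\,n/y<\kappa n/y$.

*Case 3: $h\le\frac12$ and $n\ge\hat y$.* Write $h=zn$. Maximizing first over $n$ and then over $z$ gives
$$\frac{Qy}n=(1+z)\Big(n-\frac{n^2(1+z^2)}2\Big)\le\frac{1+z}{2(1+z^2)}\le\kappa .$$

*Case 4: $h\le\frac12<y$ and $n\le\hat y$.* Fix $y$ and put $\varphi=1/(4y)$. Then $h$ ranges over $[y-\hat y,\frac12]$, and
$$2\Big(\frac{\kappa n}y-Q\Big)=h^2-2\sqrt2\,\varphi h+\frac1{\sqrt2}-(1-\varphi)^2 .$$
This convex function of $h$ is nonnegative at the two endpoints, by Cases 3 and 2.

Suppose that its stationary point $h=\sqrt2\varphi$ lies in the interval. Then
$$\frac{(1-2\varphi)^2}{4\varphi}\le\sqrt2\varphi\le\frac12,$$
which forces $0.22\le\varphi\le0.36$. The value at the stationary point is $\frac1{\sqrt2}-1+2\varphi-3\varphi^2$. This is concave in $\varphi$, and it is positive at both $0.22$ and $0.36$. This completes the proof. ∎
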